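\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L^1$ and BV estimates for $2\times2$ systems]{No Lipschitz semigroup for Glimm--Lax solutions, and the converse of Rauch's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genuinely nonlinear $2\times2$ system of conservation laws in one space dimension has global solutions for all data of small amplitude. For Temple class systems these depend Lipschitz continuously on the data in $L^1$. We prove that they do so for no other system. In particular the estimate fails for isentropic gas dynamics, near every constant state.

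In several space dimensions, Rauch showed that a variation bound requires the flux Jacobians to commute. We show that genuinely nonlinear $2\times2$ systems with this property still have no such bound, unless they are of Temple class. For analytic fluxes in three or more dimensions we find all systems that do have one: pairs of uncoupled scalar equations, and Temple systems acting along a single direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider a system of two conservation laws in $d\geq1$ space dimensions,
\begin{equation}\label{claw}
U_t+\sum_{\alpha=1}^d f_\alpha(U)_{x_\alpha}=0,\qquad U(t,x)\in\RR^2.
\end{equation}
We are interested in solutions that stay close to a constant state, and in the two estimates
\begin{align}
\int_{B_R}|U-V|(t,x)\,dx&\leq C\int_{B_{R+Ct}}|U-V|(0,x)\,dx,\tag{L}\label{L}\\
\var\big(U(t);B_R\big)&\leq C\var\big(U(0);B_{R+Ct}\big).\tag{B}\label{B}
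\end{align}
Here $B_R$ is the open ball of radius $R$ about the origin, and $C$ is independent of $R$, $t$ and the solutions. Estimates of this kind are available in three situations:
\begin{enumerate}
\item scalar equations in any dimension \cite{Kr};
\item systems with $d=1$, when the variation of the data is small \cite{BC,Br};
\item genuinely nonlinear Temple class systems with $d=1$, with no restriction on the variation \cite{BG}.
\end{enumerate}
Two questions are left open by this list.

The first concerns $d=1$. Glimm and Lax \cite{GL} constructed global solutions of genuinely nonlinear $2\times2$ systems for data that are merely small in $L^\infty$; see also \cite{BCM}. Do these solutions satisfy \eqref{L}? Temple \cite{T2} ruled out $L^1$-\emph{contraction}, but this does not exclude a Lipschitz constant. Without genuine nonlinearity one has only a continuous semigroup, even in Temple's class \cite{Bi}. The best positive result we know of is due to Bressan, Marconi and Vaidya \cite{BMV}. They obtain H\"older dependence, with exponent close to $1$, for solutions whose variation is $O(t^{\beta-1})$ with $\beta>0$. See \cite{CFK} for related uniqueness results and \cite{Br2} for a survey.

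The second question concerns $d\geq2$. Building on work of Brenner \cite{Bre}, Rauch \cite{Ra} showed that BV and $L^1$ estimates near a constant state require the Jacobians $Df_\alpha$ to commute. Is this also sufficient? For $2\times2$ systems Dafermos \cite{Da2} obtained $L^p$ bounds under this condition, and Frid and LeFloch \cite{FL} developed a uniqueness theory for commuting systems in a class of BV functions. De Lellis \cite{DL} proved that the variation can blow up for the Keyfitz--Kranzer system, which commutes but has a linearly degenerate field. To our knowledge the genuinely nonlinear case has remained open.

Informally, our answers for genuinely nonlinear, commuting $2\times2$ systems are as follows.
\begin{itemize}
\item[I.] For $d=1$, \eqref{L} holds if and only if the system is of Temple class. Otherwise at least a logarithm is lost; see Theorem \ref{thm1}.
\item[II.] For $d\geq2$, \eqref{B} fails outside Temple's class. For analytic fluxes we determine all systems that satisfy \eqref{L} and, if $d\geq3$, all that satisfy \eqref{B}; see Theorem \ref{th2}.
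\end{itemize}

The idea of testing on head-on interactions comes from Chen and Jenssen \cite{CJ}, who showed that isentropic flow has no scalar field with non-increasing variation. They work with commuting eigenvector fields and apply two tests. Head-on interactions force the mixed derivative of the field, in Riemann coordinates, to vanish. The remaining candidates are then eliminated by overtaking interactions, whose shape is fixed first and whose scale is chosen afterwards. We apply an analogue of the first test to \eqref{L} and \eqref{B}, with the state $U$ itself in the role of the field. This is carried out in Section \ref{headon}, and our shock constructions in Sections \ref{sec1d} and \ref{secmd}. The construction in Section \ref{sec1d} resembles the second test in that it rescales a fixed overtaking interaction. All our examples are exact solutions with at most one shock.

\section{Stability estimates for $2\times2$ systems}
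\subsection{Systems and assumptions}
The fluxes are $C^\infty$, and we write $f=f_1$. Throughout we assume:
\begin{itemize}
\item $Df$ has real eigenvalues $\lam_1<\lam_2$, and both fields are genuinely nonlinear;
\item the matrices $Df_1,\dots,Df_d$ commute.
\end{itemize}
All arguments are local in state space. We fix Riemann coordinates $(w,z)$ for $f$, so that $U_w$ and $U_z$ are commuting eigenvector fields for $\lam_1$ and $\lam_2$. They are oriented so that $\del_w\lam_1>0$ and $\del_z\lam_2>0$. By commutation, $U_w$ and $U_z$ are eigenvectors of every $Df_\alpha$. We collect the corresponding eigenvalues in vectors $\Lam_1,\Lam_2\in\RR^d$, whose first components are $\lam_1,\lam_2$. Smooth solutions then satisfy
\begin{equation}\label{diag}
w_t+\Lam_1\cdot\nabla w=0,\qquad z_t+\Lam_2\cdot\nabla z=0.
\end{equation}
Set
\[a:=\Lam_2-\Lam_1,\qquad b:=\del_w\Lam_1,\qquad U_{wz}=:g_1U_w+g_2U_z.\]
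The first components $a_1$, $b_1$ of $a$, $b$ are positive. Equating the mixed derivatives of $f_\alpha(U(w,z))$ gives
\begin{equation}\label{compat}
\del_z\Lam_1=g_1a,\qquad \del_w\Lam_2=-g_2a.
\end{equation}
The reflection $x\mapsto-x$ exchanges the two families, so we shall give arguments for the first family only.

\begin{definition}
On an open set of states, the system \eqref{claw} is called
\begin{itemize}
\item of \emph{Temple class} if the rarefaction curves of both families are straight lines, in which case they are also the shock curves \cite{T1};
\item \emph{decoupled} if a linear change of $U$ turns it into two independent scalar equations;
\item \emph{one-dimensional} if $f_\alpha(U)=c_\alpha U+e_\alpha f(U)+\mathrm{const.}$ for all $\alpha$, with constants $c_\alpha,e_\alpha\in\RR$.
\end{itemize}
\end{definition}
In the last case the substitution $x_\alpha\mapsto x_\alpha-c_\alpha t-e_\alpha x_1$, $\alpha\geq2$, reduces \eqref{claw} to $U_t+f(U)_{x_1}=0$.

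The $p$-system with $p'<0<p''$ is nowhere of Temple class, since its eigenvectors $(1,\pm\sqrt{-p'(\tau)})$ turn as the specific volume $\tau$ varies. A commuting system with $d\geq2$ that has none of the three properties is given by
\[U=\int_w^z(1,v)\,dv,\qquad f_\alpha=\int_w^zv^\alpha(1,v)\,dv,\qquad w<z.\]

\subsection{Main results}
Let $\cO$ be a convex open set of states. A \emph{regular solution} in $\cO$ is a weak solution on a strip $[0,T]\times\RR^d$, with values in $\cO$, that has two properties. It is smooth with bounded first derivatives outside finitely many smooth hypersurfaces, and it satisfies the entropy inequality for every convex entropy on $\cO$.

\begin{definition}
The system \emph{has property} \eqref{L} (respectively \eqref{B}) \emph{at} $\bar U$ if there are a neighborhood $\cO$ of $\bar U$ and a constant $C$ such that the estimate holds for all regular solutions in $\cO$.
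\end{definition}

Taking for $V$ the translates of $U$ shows that \eqref{L} implies \eqref{B}. For $d\geq2$ it would not help to require in \eqref{B} that the initial variation be small. Indeed, shrinking the $(t,x)$-scale of a solution by a factor $\ell$ multiplies both sides by $\ell^{d-1}$.

\begin{theorem}\label{thm1}
Let $d=1$. The system has property \eqref{L} at $\bar U$ if and only if it is of Temple class near $\bar U$. If it is not, then for every neighborhood $\cO$ of $\bar U$ there are constants $c,C>0$ and regular solutions $U^N,V^N$ in $\cO$, defined for $0\leq t\leq1$, such that
\[0<\delta_N:=\|U^N(0)-V^N(0)\|_{L^1}\to0,\qquad
\|U^N(1)-V^N(1)\|_{L^1}\geq c\,\delta_N\log\frac1{\delta_N}.\]
Each of these solutions contains one shock, and its variation at time $t$ is at most $C\min\{N,\log(2/t)\}$.
\end{theorem}

\begin{theorem}\label{th2}
Let $d\geq2$.
\begin{itemize}
\item[(a)] If the system has property \eqref{B} at $\bar U$, then it is of Temple class near $\bar U$.
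\item[(b)] For real analytic fluxes, the system has property \eqref{L} at $\bar U$ if and only if, near $\bar U$, it is either decoupled, or one-dimensional and of Temple class.
\item[(c)] For real analytic fluxes and $d\geq3$, the condition in \emph{(b)} is also necessary and sufficient for \eqref{B}.
\end{itemize}
\end{theorem}

The sufficiency statements are known. For scalar equations, \eqref{L} is Kruzhkov's theorem \cite{Kr}. For a genuinely nonlinear Temple system with $d=1$, Bressan and Goatin \cite{BG} construct an $L^1$-Lipschitz semigroup, with finite speed of propagation, on data taking values in a small rectangle of Riemann coordinates. Its trajectories are the weak solutions whose Riemann coordinates obey a one-sided Oleinik bound, and regular solutions obey such a bound. For a one-dimensional system in $\RR^d$ one integrates this estimate over parallel lines. The rest of the paper proves necessity.

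We shall often let $R\to\infty$. For periodic solutions, \eqref{B} then bounds the mean of $|\nabla U|$. For solutions that are periodic in $x_2,\dots,x_d$ and constant for large $x_1$ of either sign, \eqref{L} and \eqref{B} become estimates per unit cross-sectional area.

\subsection{The constraint from head-on interactions}\label{headon}
A $2$-wave displaces the $1$-waves that it crosses, at a rate given by $g_1$. This matters only if the $1$-waves can keep a large variation without breaking. For $d\geq2$ they can, provided they oscillate in a direction orthogonal to $b$.

\begin{proposition}\label{prophead}
Suppose that \eqref{L} holds in $\cO$ and $d\geq2$, or that \eqref{B} holds in $\cO$ and $d\geq3$. Then, at every state in $\cO$, either $g_1=0$ or $b$ is parallel to $a$.
\end{proposition}

\begin{proof}
Suppose both alternatives fail at some state. We take it as the origin of the Riemann coordinates, and arrange $\Lam_1=0$ there by a Galilean change of frame. Below, $a$, $b$, $g_1$ are evaluated at this state. Choose $n\in\RR^d$ with $n\cdot b=0$ and $n\cdot a\neq0$. By \eqref{compat},
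\begin{equation}\label{mu}
\mu(w,z):=n\cdot\Lam_1=gz+O(w^2+z^2),\qquad g:=g_1\,n\cdot a\neq0.
\end{equation}

First assume \eqref{L}. Fix $M$ large, put $y=n\cdot x$, and let $w^\eta$ solve
\[w_t+\mu(w,\eta)w_y=0,\qquad w(0,y)=\veps\sin(My/\veps).\]
Since $\mu_w=O(\veps+|\eta|)$, the solution is smooth for $t\leq1$ when $\veps,|\eta|\ll1/M$. The pair $(w^\eta,\eta)$ solves \eqref{diag}. Differentiating the relation $w=w(0,y-t\mu(w,\eta))$ gives $\del_\eta w^\eta=-t\mu_zw^\eta_y$. We apply \eqref{L} with $R=t=1$ to the solutions with parameters $\eta$ and $0$, divide by $|\eta|$, and let $\eta\to0$. This gives
\[\int_{B_1}|\mu_z|\,|w^0_y(1,n\cdot x)|\,dx\leq C',\]
with $C'$ independent of $M$ and $\veps$. But $w^0(1,\cdot)$ has period $2\pi\veps/M$ and variation $4\veps$ per period. As $\veps\to0$, the left-hand side therefore tends to $\frac2\pi|g||B_1|M$. For large $M$ this is a contradiction.

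Next assume \eqref{B} and $d\geq3$. Choose $m\neq0$ orthogonal to $a$ and $b$. It is linearly independent of $n$. Put $\beta=m\cdot\del_z\Lam_2(0,0)$; replacing $m$ by $-m$ if needed, we have $\beta\geq0$. By \eqref{compat},
\[m\cdot\Lam_1=O(w^2+z^2),\qquad m\cdot\Lam_2=\beta z+O(w^2+z^2).\]
We look for solutions $(w,z)=\veps(W,Z)(t,X,Y)$, where $X=n\cdot x/\veps$ and $Y=m\cdot x/\veps$. Then \eqref{diag} reads
\begin{equation}\label{scaled}
\begin{aligned}
W_t+(gZ+\veps P_1)W_X+\veps P_2W_Y&=0,\\
Z_t+(\veps^{-1}n\cdot a+P_3)Z_X+(\beta Z+\veps P_4)Z_Y&=0,
\end{aligned}
\end{equation}
where the $P_i$ are smooth functions of $(W,Z,\veps)$.

Take a smooth periodic function $Z_0(Y)$ with $Z_0(0)=0$, $Z_0'(0)=M$ and $\beta Z_0'\geq-\frac12$. The solution $\bar Z(t,Y)$ of $\bar Z_t+\beta\bar Z\bar Z_Y=0$ with these data is smooth for $t\leq1$. The function $\Phi:=\int_0^t\bar Z\,dt'$ satisfies
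\[\Phi_Y(1,0)=\int_0^1\frac{M\,dt}{1+\beta Mt}\to\infty\qquad\text{as }M\to\infty.\]
Given $L$, we can therefore fix $M$ and a smooth $\chi(Y)\not\equiv0$, of the same period as $Z_0$, such that $\Phi_Y(1,\cdot)\geq L$ on the support of $\chi$. Set
\[\bar W:=\chi(Y)\sin\big(k(X-g\Phi(t,Y))\big).\]
As $k\to\infty$, the mean of $|\nabla\bar W|+|\nabla\bar Z|$ is $\frac2\pi k\langle|\chi|\rangle+O(1)$ at $t=0$, where $\langle\cdot\rangle$ denotes the mean. At $t=1$ it is at least $\frac2\pi|g|Lk\langle|\chi|\rangle-O(1)$. Fix $k$ so large that the ratio exceeds $|g|L/2$.

Since $\bar Z_X=0$, the pair $(\bar W,\bar Z)$ solves \eqref{scaled} up to an error $O(\veps)$ in every Sobolev space on the torus. The system \eqref{scaled} is diagonal, and its only singular term has a constant coefficient. As in \cite{KM}, this term drops out of the $H^3$ energy estimate for the difference between the exact and the approximate solution. Hence, for small $\veps$, the exact solution with the same data exists for $t\leq1$, and it converges to $(\bar W,\bar Z)$ in $C^1$. Finally, $|\nabla_xU|$ is comparable to $|\nabla W|+|\nabla Z|$, with constants independent of $L$. Since $L$ is arbitrary, this contradicts \eqref{B}.
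\end{proof}

\begin{lemma}\label{lem1d}
If $b$ is parallel to $a$ throughout a connected open set, then the system is one-dimensional there.
\end{lemma}

\begin{proof}
Let $e=a/a_1$, so that $e_1=1$. By the hypothesis and \eqref{compat}, the vectors $\del_w\Lam_1$, $\del_z\Lam_1$ and $\del_w\Lam_2$ are all multiples of $e$. So is $\del_wa$, and hence $\del_we=0$. Also $\del_w\Lam_1=(\del_w\lam_1)e$ and $\del_z\Lam_1=(\del_z\lam_1)e$. Cross differentiation gives $(\del_w\lam_1)\del_ze=0$, so $e$ is constant. It follows that $c:=\Lam_1-\lam_1e$ is constant and that $\Lam_2=c+\lam_2e$. Thus $Df_\alpha=c_\alpha I+e_\alpha Df$.
\end{proof}

\section{Weak shocks in a curved family}\label{secshock}
Fix a state $U^+$, which we take as the origin of the Riemann coordinates. Let $l_1,l_2$ be the basis dual to $U_w,U_z$ at $U^+$. In this section we assume that the $1$-rarefaction curve is curved at $U^+$:
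\begin{equation}\label{kappa}
\kappa:=l_2\cdot U_{ww}(0,0)\neq0.
\end{equation}
If the system is not of Temple class in an open set then, after a reflection if necessary, that set contains such a state.

\subsection{The Hugoniot curve}
We recall some standard facts \cite{Da}. The $1$-Hugoniot curve of $f$ through $U^+$, and the speed along it, have the form
\[H_\sigma=U\big(\sigma,O(\sigma^3)\big),\qquad s_\sigma=\lam_1(U^+)+\tfrac12b_1\sigma+O(\sigma^2).\]
For small $\sigma>0$, the jump with left state $H_\sigma$ and right state $U^+$ is a Lax shock. Since the speed is monotone along the curve, it satisfies the inequality for every convex entropy. The same is true for the fluxes $f_1-pf_2$ with $p$ small. This will make all the shocks below admissible.

\begin{lemma}\label{lemH}
For all sufficiently small $\sigma>0$ the following hold.
\begin{itemize}
\item[(i)] The slope $q(\sigma):=\dfrac{l_2\cdot(H_\sigma-U^+)}{l_1\cdot(H_\sigma-U^+)}$ of the chord satisfies $q'(\sigma)\neq0$.
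\item[(ii)] If $d\geq2$ and $a_1b_2\neq a_2b_1$ at $U^+$, then $f_2(H_\sigma)-f_2(U^+)$ is not parallel to $H_\sigma-U^+$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $q$ is smooth and $q(\sigma)=\frac12\kappa\sigma+O(\sigma^2)$. This proves (i).

For (ii), let $J=\det(U_w,U_z)$ at $U^+$, and set
\[D_\alpha(w,z)=\det\big(U-U^+,\,f_\alpha(U)-f_\alpha(U^+)\big).\]
Write $\Lam_{1\alpha}$ for the components of $\Lam_1$. Integrating along $z=0$ and antisymmetrizing, we get
\begin{align*}
D_\alpha(\sigma,0)&=\frac12\int_0^\sigma\!\!\int_0^\sigma\big(\Lam_{1\alpha}(v,0)-\Lam_{1\alpha}(v',0)\big)\det\big(U_w(v',0),U_w(v,0)\big)\,dv\,dv'\\
&=\tfrac1{12}\kappa Jb_\alpha\sigma^4+O(\sigma^5).
\end{align*}
For $z=O(\sigma^3)$ we have $\del_zD_\alpha(\sigma,z)=Ja_\alpha\sigma+O(\sigma^2)$. Hence
\[D_\alpha(\sigma,z)=J\big(\tfrac1{12}\kappa b_\alpha\sigma^4+a_\alpha\sigma z\big)+O(\sigma^5).\]
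At $H_\sigma$ we have $D_1=0$. Eliminating $z$ gives
\[D_2=\tfrac1{12}\kappa J\,(b_2-a_2b_1/a_1)\,\sigma^4+O(\sigma^5)\neq0.\qedhere\]
\end{proof}

\subsection{Shocks with an outgoing wave}
Let $R(\zeta):=U(0,\zeta)$ be the $2$-rarefaction curve through $U^+$. Consider a front $x_1=\gamma(t,x_2)$ with left state $V$ and right state $R(\zeta)$. With $s=\gamma_t$ and $p=\gamma_{x_2}$, the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
s\big(V-R(\zeta)\big)=f_1(V)-f_1(R(\zeta))-p\big(f_2(V)-f_2(R(\zeta))\big).
\end{equation}
When $d=1$ we set $p=0$ and omit it from the notation.

Fix $\sigma>0$ small and put $U^-=H_\sigma$. Then $(V,p,s,\zeta)=(U^-,0,s_\sigma,0)$ solves \eqref{RH}. The derivatives of the equation with respect to $s$ and $\zeta$ at this point are $U^--U^+$ and $(\lam_2(U^+)-s_\sigma)U_z$, which are independent. For $(V,p)$ near $(U^-,0)$ we can therefore solve \eqref{RH} smoothly:
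\begin{equation}\label{SE}
s=S(V,p),\qquad\zeta=E(V,p).
\end{equation}
If $p=0$ and $V$ lies on the Hugoniot curve, then $E=0$ and $S$ is the usual shock speed.

\section{Non-existence of a Lipschitz estimate in one dimension}\label{sec1d}
Let $d=1$ and let $U^+\in\cO$ satisfy \eqref{kappa}. Fix $\sigma>0$ so small that Section \ref{secshock} applies within $\cO$. We use the frame in which $s_\sigma=0$, so that
\[0<\lam_1(U^-)<\lam_2(U^-),\qquad \lam_2(U^+)>0.\]
Near $U^-$ we parametrize the Hugoniot curve by the shock speed, and write $H(s)$ and $q(s)$. Thus $H(0)=U^-$ and $q'(0)\neq0$. The proof of Theorem \ref{thm1} has three steps.
\begin{itemize}
\item[] \textbf{Step 1:} We construct a packet of waves that overtakes the shock and is absorbed completely.
\item[] \textbf{Step 2:} If the shock is displaced by $\eta$, the same packet makes it emit a $2$-wave of $L^1$ size comparable to $\eta$. The displacement is unchanged to first order.
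\item[] \textbf{Step 3:} We repeat this on $N$ scales.
\end{itemize}

\subsection{Step 1: A packet that is absorbed}
Fix a nonzero $\gamma_0\in C_c^\infty((1,2))$ and set $\gamma=\veps\gamma_0$.

\begin{lemma}\label{lempacket}
For small $\veps>0$ there is a smooth solution $G$ on $\{t\geq0,\ x\leq\gamma(t)\}$ such that $G-U^-=O(\veps)$ and $G(t,\gamma(t))=H(\dot\gamma(t))$. Moreover $G=U^-$ outside the compact set
\[\Sigma=\big\{t\geq0,\ X\leq0,\ 1+X/c_1\leq t\leq2+X/c_2\big\},\]
where $X=x-\gamma(t)$, $c_1=\lam_1(U^-)/2$ and $c_2=2\lam_2(U^-)$.
\end{lemma}

\begin{proof}
In the variables $(t,X)$ the system reads
\[G_X+\big(Df(G)-\dot\gamma(t)I\big)^{-1}G_t=0.\]
For $G$ near $U^-$ this is strictly hyperbolic, with $X$ as the evolution variable and with characteristic slopes $dt/dX\in[1/c_2,1/c_1]$. The constant $U^-$ is a solution. The data $H(\dot\gamma(t))$ at $X=0$ are a perturbation of it, supported in $1<t<2$ and of size $O(\veps)$ in every $C^k$. For small $\veps$ a smooth solution therefore exists for $-3c_2\leq X\leq0$ and all $t\in\RR$. Finite speed of propagation confines the support of $G-U^-$ to $1+X/c_1\leq t\leq2+X/c_2$. In particular $G=U^-$ for $t\geq0$ and $X\leq-2c_2$, and we extend $G$ by this constant.
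\end{proof}

From now on $\veps$ is fixed, and so small that $|\gamma|<\frac12$ and $|\dot\gamma|<\lam_2(U^+)/4$. Setting $G=U^+$ for $x>\gamma(t)$ gives a regular solution. Note that $\Sigma$ does not contain the origin.

\subsection{Step 2: Displacing the shock}
We keep the solution on the left and start the shock at $x=-\eta$. Let
\[\dot y=S(G(t,y)),\qquad y(0)=-\eta,\qquad \zeta(t):=E\big(G(t,y(t))\big).\]
For $\eta=0$ the solution is $y=\gamma$, $\zeta=0$, with $G$ evaluated from the left. By uniqueness, $y<\gamma$ when $\eta>0$.

\begin{lemma}\label{lememit}
There are $c_0,C_0>0$ such that, for small $\eta\geq0$, the function $\zeta$ is supported in $[\frac12,2]$ and
\[|\zeta|+|\dot\zeta|\leq C_0\eta,\qquad \int|\zeta|\,dt\geq c_0\eta,\qquad |y(t)+\eta|\leq C_0\eta^2\quad\text{for }t\geq2.\]
\end{lemma}

\begin{proof}
By smooth dependence on $\eta$, the functions $y-\gamma$ and $\zeta$ are $O(\eta)$ in $C^1$. Outside $[\frac12,2]$ the curve $y$ does not meet $\Sigma$, so $\dot y=0$ and $\zeta=0$ there.

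Consider the integral between the two shocks,
\begin{equation}\label{I}
I(t):=\int_{y(t)}^{\gamma(t)}(G-U^+)\,dx=(\gamma-y)\big(H(\dot\gamma)-U^+\big)+O(\eta^2).
\end{equation}
We differentiate it using the conservation law, and apply the Rankine--Hugoniot conditions at both endpoints. This gives
\begin{equation}\label{Idot}
\begin{aligned}
\dot I&=f(R(\zeta))-f(U^+)-\dot y\big(R(\zeta)-U^+\big)\\
&=\big(\lam_2(U^+)-\dot\gamma\big)\,\zeta\,U_z(0,0)+O(\eta^2).
\end{aligned}
\end{equation}
Applying $l_1$, we obtain
\[l_1\cdot I(t)=\eta\,l_1\cdot(U^--U^+)+O(\eta^2),\qquad 0\leq t\leq2.\]
At $t=2$, this and \eqref{I} give $y(2)=-\eta+O(\eta^2)$. They also give
\[l_2\cdot I(t)=\eta\,q(\dot\gamma(t))\,l_1\cdot(U^--U^+)+O(\eta^2).\]
Now $\dot\gamma$ is not constant and $q$ is strictly monotone. So the oscillation of $l_2\cdot I$ on $[0,2]$ is at least a fixed positive multiple of $\eta$. By \eqref{Idot} this oscillation is at most $C\int|\zeta|\,dt+O(\eta^2)$, and the lower bound follows.
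\end{proof}

\subsection{Step 3: Completing the proof of Theorem \ref{thm1}}
Choose $\rho>0$ and $K$ such that the annulus $\rho<|(t,x)|<\rho K$ contains both $\Sigma$ and the rectangle $[\frac12,2]\times[-1,1]$. Then $K>4$. Outside this annulus $G$ equals the stationary shock $G_0$ joining $U^-$ to $U^+$. With $\tau_j=K^{-j}$, define
\[U^N(t,x):=G_0(x)+\sum_{j=1}^N\big(G-G_0\big)(t/\tau_j,x/\tau_j).\]
The terms of the sum are supported in disjoint annuli. Thus $U^N$ agrees locally with $G_0$ or with a rescaled copy of $G$, and is a regular solution. The $j$th packet has variation bounded independently of $j$, and it has disappeared by the time $2\tau_j$. Hence $\var U^N(t)\leq C\min\{N,\log(2/t)\}$ for $0\leq t\leq1$.

Let $\theta>0$ be a small constant, independent of $N$. For
\[0\leq h\leq h_N:=\theta K^{-2N}\]
solve $\dot y=S(U^N(t,y))$ with $y(0)=-h$, and put $\zeta=E(U^N(t,y))$. This curve meets the $j$th packet only during the window $[\tau_j/2,2\tau_j]$. The windows are disjoint, they lie in $t<\frac12$, and $y$ is constant between them.

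Let $-h^{(j)}$ be the value of $y$ just before the $j$th window. After rescaling, Lemma \ref{lememit} applies in this window with $\eta=h^{(j)}/\tau_j$. The window thus multiplies the displacement by $1+O(h^{(j)}/\tau_j)$. Since $\sum_jh/\tau_j\leq C\theta$, induction from $j=N$ down to $j=1$ shows that the displacement between windows stays in $[h/2,2h]$. Consequently
\begin{equation}\label{zetabounds}
|\zeta|+|\dot\zeta|\leq \frac{Ch}{\tau_N^2}\leq C\theta,\qquad
\int|\dot\zeta|\,dt\leq C\theta,\qquad \int|\zeta|\,dt\geq\tfrac12c_0Nh.
\end{equation}

We now define a solution $V^{N,h}$ for $0\leq t\leq1$. To the left of $y(t)$ it equals $U^N$. To the right it is the simple wave that takes the value $R(\zeta(s))$ on the line
\[x(t;s)=y(s)+(t-s)\lam_2\big(R(\zeta(s))\big),\qquad 0\leq s\leq t,\]
and the value $U^+$ beyond the line with $s=0$. By \eqref{zetabounds},
\[\del_sx=\dot y-\lam_2(U^+)+O(\theta)\leq-\tfrac12\lam_2(U^+).\]
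So the lines do not cross, and the simple wave is smooth. Along $x=y(t)$ the conditions \eqref{RH} hold by construction. Thus $V^{N,h}$ is a regular solution. By \eqref{zetabounds} it obeys the same variation bound as $U^N$.

Initially the two solutions differ only on $-h<x<0$, so
\[\|V^{N,h}(0)-U^N(0)\|_{L^1}=h\,|U^--U^+|.\]
At $t=1$ the lines with $s\leq\frac12$ lie in $x>0$, where $U^N=U^+$. Changing variables from $x$ to $s$ and using \eqref{zetabounds}, we find
\begin{equation}\label{gain}
\|V^{N,h}(1)-U^N(1)\|_{L^1}\geq c\int|\zeta|\,ds\geq c'Nh.
\end{equation}
Take $V^N=V^{N,h_N}$. Since $\log(1/\delta_N)\leq CN$, Theorem \ref{thm1} follows.\qed

\section{Non-existence of variation bounds in several dimensions}\label{secmd}
Let $d\geq2$, and suppose that the system is not of Temple class in $\cO$. After a reflection if necessary, the $1$-rarefaction curves are curved throughout some ball $\cO'\subset\cO$. There are two possibilities:
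\begin{itemize}
\item[] \textbf{Case 1:} $b$ is parallel to $a$ throughout $\cO'$;
\item[] \textbf{Case 2:} $b$ is not parallel to $a$ at some $U^+\in\cO'$.
\end{itemize}
In each case we construct regular solutions in $\cO'$ that depend on $(t,x_1,x_2)$ and are periodic in $x_2$. Let $\mathcal V(t)$ be their variation per unit length in $x_2$. We show that $\mathcal V(1)/\mathcal V(0)$ is unbounded, which contradicts \eqref{B}.

\subsection{Case 1: A transversal variable that is only a parameter}
By Lemma \ref{lem1d} the system is one-dimensional in $\cO'$. A linear change of $(t,x)$, which alters $\mathcal V$ by a bounded factor, reduces it to $U_t+f(U)_{x_1}=0$. With the solutions of Section \ref{sec1d}, put
\[V(t,x)=V^{N,h(x_2)}(t,x_1),\qquad h(x_2)=\tfrac12h_N(1+\sin kx_2).\]
The shock position and the smooth pieces of $V^{N,h}$ depend smoothly on $h$. So $V$ is a regular solution. During each period in $x_2$, the parameter $h$ runs twice between $0$ and $h_N$. Hence, by \eqref{gain},
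\[\mathcal V(0)\leq CN+\frac k\pi\delta_N,\qquad
\mathcal V(1)\geq\frac k\pi\|V^N(1)-U^N(1)\|_{L^1}\geq\frac k\pi cN\delta_N.\]
Let first $k\to\infty$ and then $N\to\infty$.

\subsection{Case 2: A corrugated shock}
After relabeling $x_2,\dots,x_d$, we have $a_1b_2\neq a_2b_1$ at $U^+$. The state behind a shock now depends on the slope of the front, so a curved front emits $2$-waves. Write $y=x_2$. We keep the left state equal to $U^-=H_\sigma$, and abbreviate \eqref{SE} as $s=S(p)$, $\zeta=E(p)$. Below, $c$ and $C$ denote positive constants independent of the parameters $\sigma$, $\theta$ and $k$.

\begin{lemma}\label{lemfront}
For small $\sigma>0$ we have $\nu:=|E'(0)|>0$. For $p$ in a neighborhood of $0$, which depends on $\sigma$,
\[\tfrac12\nu\leq|E'(p)|\leq2\nu,\qquad|S'(p)|\leq C,\qquad|S''(p)|\leq C\nu.\]
\end{lemma}

\begin{proof}
Write $[U]=U^--R(\zeta)$ and $[f_2]=f_2(U^-)-f_2(R(\zeta))$. Differentiating \eqref{RH} with respect to $p$ gives
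\begin{equation}\label{dRH}
S'[U]+\big(\lam_2-p\Lam_{22}-S\big)E'R'=-[f_2],
\end{equation}
where $\lam_2$ and the second component $\Lam_{22}$ of $\Lam_2$ are evaluated at $R(\zeta)$. If $E'(0)$ vanished, $[f_2]$ would be parallel to $[U]$ at $p=0$. This is excluded by Lemma \ref{lemH}(ii).

Let $l(\zeta)$ be a left $1$-eigenvector at $R(\zeta)$, smooth in $\zeta$, with $l(0)=l_1$. Then $l\cdot R'=0$, and \eqref{dRH} yields
\[S'(p)=-\phi(E(p)),\qquad\phi(\zeta):=\frac{l(\zeta)\cdot[f_2]}{l(\zeta)\cdot[U]}.\]
At $\zeta=0$ the denominator is $\sigma+O(\sigma^2)$ and the numerator is $O(\sigma)$. Since $l\cdot R'=0$, their derivatives are $l'\cdot[U]$ and $l'\cdot[f_2]$, which are $O(\sigma)$ as well. So $\phi(0)$ and $\phi'(0)$ are bounded uniformly in $\sigma$. The lemma follows from $S''=-\phi'(E)E'$ and continuity.
\end{proof}

Let $\theta>0$ be a small constant, independent of $\sigma$. Once $\sigma$ is chosen we take $k\geq1/\sigma$ sufficiently large. Define the front by
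\[\gamma_t=S(\gamma_y),\qquad\gamma(0,y)=\frac{\theta}{\nu k^2}\sin ky.\]
Its slope $p=\gamma_y$ solves $p_t=S'(p)p_y$. Initially $|p|\leq\theta/(\nu k)$, so Lemma \ref{lemfront} applies for large $k$, and $|S''(p)p_y|\leq C\theta\leq\frac12$. By the method of characteristics, $p$ is smooth for $|t|\leq1$ and $|p_y|\leq2\theta/\nu$. At each time $p$ has period $2\pi/k$ and range $[-\theta/(\nu k),\theta/(\nu k)]$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put
\[\zeta_b(s,y):=\chi(s/\sigma)\,E(p(s,y)),\qquad-1\leq s\leq1.\]
By Lemma \ref{lemfront} and the choice $k\geq1/\sigma$,
\begin{equation}\label{zb}
|\zeta_b|\leq2\theta/k,\qquad|\nabla_{s,y}\zeta_b|\leq C\theta.
\end{equation}
Moreover, for $0\leq s\leq1$,
\begin{equation}\label{zbvar}
\text{the mean over $y$ of }|\del_y\zeta_b(s,y)|\text{ is at least }\theta/\pi.
\end{equation}

We transport these boundary values along $2$-characteristics. For $0\leq t\leq1$ and $-1\leq s\leq t$, let
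\[\Psi_t(s,y):=\big(\gamma(s,y),y\big)+(t-s)\,(\lam_2,\Lam_{22})\big(R(\zeta_b(s,y))\big).\]
By \eqref{zb}, the Jacobian of $\Psi_t$ differs by $O(\theta+\sigma)+O(1/(\nu k))$ from the constant invertible matrix
\[\begin{pmatrix}-a_1&0\\-\Lam_{22}&1\end{pmatrix}\qquad\text{evaluated at }U^+.\]
So $\Psi_t$ is a diffeomorphism of the convex strip $[-1,t]\times\RR$ onto its image, and it is bi-Lipschitz with uniform constants. It maps the edge $s=t$ onto the front, and the strip onto a region adjacent to the front on the right.

Define $U=U^-$ to the left of the front, $U=R(\zeta_b(s,y))$ at the point $\Psi_t(s,y)$, and $U=U^+$ further to the right. On the right of the front, $w=0$ and $z$ is constant along $2$-characteristics. Thus $U$ is a smooth solution of \eqref{diag} there. For $t\geq0$ the trace on the front is $R(E(p))$, so \eqref{RH} holds. Hence $U$ is a regular solution for $0\leq t\leq1$.

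At $t=0$ the shock contributes $O(\sigma)$ to $\mathcal V$. The $2$-wave comes from $-\sigma\leq s\leq0$, and by \eqref{zb} it contributes $O(\theta\sigma)$. At $t=1$ we change variables by $\Psi_1$ and use \eqref{zbvar} on $0\leq s\leq1$. The result is
\[\mathcal V(0)\leq C\sigma,\qquad\mathcal V(1)\geq c\,\theta.\]
Since $\theta$ is fixed and $\sigma$ is arbitrarily small, the ratio is unbounded.

\subsection{Proof of Theorem \ref{th2}}
Cases 1 and 2 prove (a). For (b) and (c), suppose that the fluxes are analytic. Assume that \eqref{L} holds near $\bar U$, or that $d\geq3$ and \eqref{B} holds near $\bar U$. Since \eqref{L} implies \eqref{B}, part (a) shows that the system is of Temple class in a rectangle of Riemann coordinates about $\bar U$.

Suppose first that $g_1$ and $g_2$ vanish identically there, that is, $U_{wz}=0$. Then $U_w$ does not depend on $z$. Its direction does not depend on $w$ either, because the rarefaction curves are straight. The same applies to $U_z$. So all the $Df_\alpha$ are diagonal in one fixed basis, and the system is decoupled.

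Otherwise one of the $g_i$, say $g_1$, is nonzero on a ball. By Proposition \ref{prophead}, $b$ is parallel to $a$ on that ball. By Lemma \ref{lem1d}, $f_\alpha=c_\alpha U+e_\alpha f+\mathrm{const.}$ there. These identities extend to the whole rectangle by analyticity, so the system is one-dimensional near $\bar U$.\qed

\section{Final remarks}
For fixed $N$, the solutions in Theorem \ref{thm1} are Lipschitz away from one weak shock. They therefore have small variation on short intervals, and coincide locally with trajectories of the small-variation semigroup \cite{BC,Br}. Their data can be connected to $\bar U$ far from the origin without affecting the example. Consequently, outside Temple's class, that semigroup has no $L^1$-Lipschitz extension with finite speed of propagation to the data of Glimm and Lax, however small the amplitude. On BV data of small amplitude, the Lipschitz constant must grow at least linearly with the variation. The variation of our solutions is $O(\log(2/t))$ uniformly in $N$. Hence the H\"older estimate of \cite{BMV} cannot be improved to a Lipschitz estimate, even under their decay condition.

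The computation in Lemma \ref{lememit} is a special case of the calculus of shock shifts of Bressan and Marson \cite{BM}. What we add is the absorbed packet, which allows the effect to be repeated on many scales without the solution itself emitting any waves.

Two points are not settled here. We do not know whether the loss of one logarithm in Theorem \ref{thm1} is sharp, and our examples say nothing against uniqueness. Also, for $d=2$, we do not decide whether \eqref{B} holds for Temple systems that are neither decoupled nor one-dimensional. By Theorem \ref{th2}, these are the only systems with analytic fluxes, under our standing assumptions, for which \eqref{B} remains undecided.

\end{document}
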